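\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ko}{\mathbf{k_0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Td}{\mathcal{T}}
\newcommand{\ac}{(\M,\J,S^1)}
\DeclareMathOperator{\Hil}{H}
\DeclareMathOperator{\re}{Re}

\title[On the zeros of the Hilbert polynomial]{On the zeros of the Hilbert
polynomial of an almost complex manifold with a circle action}
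\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a circle act with isolated fixed points on a compact almost complex
manifold of dimension $2n$ and index $\ko\geq 2$. Sabatini proved that the
Hilbert polynomial vanishes at $-1,\ldots,-\ko+1$, so that $\ko\leq n+1$ unless
this polynomial is zero. We give a short proof from the cohomological
localization formula and Liouville's theorem. It needs no index theorem, no
$K$-theory or cobordism, and no lift of the action to a root of the canonical
bundle. The same proof applies with the minimal Chern number in place of the
index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\M,\J)$ be an almost complex manifold of dimension $2n>0$, compact and
connected, on which a circle acts preserving $\J$, with a finite, nonempty set
of fixed points $\M^{S^1}$. Following Sabatini \cite{S}, we call $\ac$ an
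{\bf $S^1$-space}. Write $\cc_1$ for the first Chern class of $T\M$ and
$\Td=\sum_j T_j$ for its total Todd class. If $\cc_1$ is not torsion, the
\emph{index} $\ko$ is the largest integer dividing $\cc_1$ in $H^2(\M;\Z)$
modulo torsion, and the \emph{Hilbert polynomial} \cite[(4.3)]{S} is
\begin{equation}\label{hilbert}
\Hil(z)=\big(e^{z\cc_1/\ko}\,\Td\big)[\M]
=\sum_{j=0}^n\frac{\cc_1^j\,T_{n-j}[\M]}{\ko^j\,j!}\,z^j .
\end{equation}
The relations among Chern numbers found in \cite{S} rest on the following
result; see \cite{Li} for a recent use of them.

\begin{theorem}[{\cite[Theorem 1.2]{S}}]\label{main}
For every $S^1$-space $\ac$ of index $\ko\geq 2$,
\[
\Hil(-1)=\Hil(-2)=\cdots=\Hil(-\ko+1)=0 .
\]
Consequently, either $\Hil\equiv 0$ or $\ko\leq\deg(\Hil)+1\leq n+1$.
\end{theorem}

The proof in \cite{S} follows the method of Atiyah and Hirzebruch \cite{AH}. One
forms a sum over the fixed points, shows that it has no poles, and observes that
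it decays. The decay is elementary, and the weight of the proof lies in the
absence of poles. For this, the action is lifted to a line bundle with first
Chern class $\cc_1/\ko$, by way of the Hattori--Yoshida theorem \cite{HY}. The
Atiyah--Segal formula \cite{ASe} then identifies the sum with an equivariant
index, and the Atiyah--Singer formula \cite{ASi} leads back to \eqref{hilbert}.

Closely related results, which allow non-isolated fixed points, are older.
Krichever \cite{K76} used complex cobordism to show that the genus $A_k$ vanishes
when $k$ divides $\cc_1$; for $k=\ko$ this genus is a constant multiple of
$\Hil(-1)$. Hattori \cite{Ha} obtained the whole range of zeros by index theory;
see also \cite{Hi} and \cite[Theorem 1.2]{LMZ}. Theorem \ref{main}, however, is
only a list of linear equations in Chern numbers, which suggests the following

\begin{question}
Can Theorem \ref{main} be read off from the formula that expresses Chern numbers
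in terms of the weights at the fixed points?
\end{question}

We show that it can. That formula (Theorem \ref{abbv}) is applied to a two-sphere
and to the submanifolds fixed by the finite subgroups of $S^1$, and Liouville's
theorem does the rest. The three theorems above are thus replaced by one
consequence of Stokes' theorem, whose proof fits in a paragraph (Remark
\ref{stokes}). No line bundle is chosen, so there is no lift to normalise, no
reparametrisation of the circle, and no separate treatment of torsion.

The divisibility of $\cc_1$ is used only on spheres. Define the \emph{minimal
Chern number} $C_\M\geq 0$ by $\langle\cc_1,\pi_2(\M)\rangle=C_\M\Z$, and set
\[
P(s)=\big(e^{-s\cc_1}\,\Td\big)[\M],
\]
a polynomial of degree at most $n$. We prove the following statement, of which
Theorem \ref{main} is the case $k=\ko$.

\begin{theorem}\label{spherical}
Let $\ac$ be an $S^1$-space and $k\geq 2$ an integer dividing $C_\M$. Then
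$P(h/k)=0$ for $h=1,\ldots,k-1$.
\end{theorem}

The individual ideas have precedents. Removing poles by passing to the fixed sets
of finite subgroups is the mechanism of the rigidity proofs for elliptic genera
by Bott and Taubes \cite{BT}, Hirzebruch \cite{Hi} and Krichever \cite{K90}. To
our knowledge it goes back to Krichever's work in cobordism \cite{K76}, which we
regard as the closest ancestor of the proof below. Comparing the weights at two
fixed points through $\pi_2(\M)$ goes back to Bredon \cite{Br}, and Herrera
\cite{He} proved the vanishing of the Hilbert polynomial of the canonical bundle
for complex $S^1$-manifolds with finite $\pi_2$. The fixed point sum we use
appears in \cite{LL}, where its vanishing is deduced from rigidity. The
contribution of this note is the reduction of the whole argument to the two short
lemmas of Section \ref{background}.

\subsection{An application to symplectic manifolds}
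Let $N_j$ be the number of fixed points with exactly $j$ negative weights.

\begin{corollary}\label{bound}
If $\ac$ is an $S^1$-space with $N_0\neq 0$, then $\cc_1$ is not torsion and
\[
1\leq\ko\leq C_\M\leq n+1 .
\]
This holds in particular for a Hamiltonian circle action with isolated fixed
points on a compact, connected symplectic manifold of dimension $2n>0$.
\end{corollary}

In the Hamiltonian case these bounds are in \cite[Corollary 1.3]{S}, where the
passage from $\ko$ to $C_\M$ uses the theorem that such a manifold is simply
connected. Here that theorem is not needed.

\section{Background and preliminary results}\label{background}

\subsection{Localization in equivariant cohomology}
Let $Y$ be a compact, connected almost complex manifold of dimension
$2\ell\geq 0$, with a circle action that preserves the almost complex structure
and has finitely many fixed points. A class $\alpha\in H^{2j}_{S^1}(Y;\C)$
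restricts at a fixed point $p$ to $\alpha(p)\,x^j\in H^*_{S^1}(\{p\};\C)=\C[x]$,
where $\alpha(p)\in\C$. Its image in ordinary cohomology is denoted by
$r(\alpha)$.

For an equivariant complex vector bundle $E\to Y$, let $W_p(E)$ be the multiset
of weights of the representation $E_p$. The equivariant Chern class
$\cc_j^{S^1}(E)$ satisfies $r(\cc_j^{S^1}(E))=\cc_j(E)$, and $\cc_j^{S^1}(E)(p)$
is the $j$-th elementary symmetric function of $W_p(E)$. The weights in $W_p(TY)$
are nonzero because $p$ is isolated.

\begin{theorem}[Localization formula \cite{Bo,BV,AB}]\label{abbv}
For $\alpha\in H^{2j}_{S^1}(Y;\C)$,
\begin{equation}\label{loc}
\sum_{p\in Y^{S^1}}\frac{\alpha(p)}{\prod_{w\in W_p(TY)}w}=
\begin{cases}
0 & \text{if } j<\ell,\\
r(\alpha)[Y] & \text{if } j=\ell.
\end{cases}
\end{equation}
\end{theorem}

We use it in the following familiar form.

\begin{lemma}\label{regular}
Let $\{E_\lambda\}$ be a finite family of equivariant complex vector bundles over
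$Y$. For each $\lambda$, let $y_{\lambda,1},y_{\lambda,2},\ldots$ be the formal
Chern roots of $E_\lambda$, and let $Q_\lambda$ be a function holomorphic near
$0\in\C$. Then
\[
G(z)=\sum_{p\in Y^{S^1}}
\frac{\prod_\lambda\prod_{w\in W_p(E_\lambda)}Q_\lambda(wz)}
     {\prod_{w\in W_p(TY)}wz}
\]
has no pole at $z=0$, and
$G(0)=\big(\prod_{\lambda,i}Q_\lambda(y_{\lambda,i})\big)[Y]$.
\end{lemma}

\begin{proof}
The part of degree $j$ of the power series
$\prod_{\lambda,i}Q_\lambda(y_{\lambda,i})$ is a polynomial in the elementary
symmetric functions of the sets of variables $\{y_{\lambda,i}\}_i$. Replacing
these by the equivariant Chern classes of the $E_\lambda$ gives a class
$\alpha_j\in H^{2j}_{S^1}(Y;\C)$, and the numerator at $p$ is
$\sum_j\alpha_j(p)z^j$. So the coefficient of $z^{j-\ell}$ in $G$ is the left
hand side of \eqref{loc} for $\alpha=\alpha_j$.
\end{proof}

\subsection{Isotropy submanifolds and spheres}
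Let $\ac$ be an $S^1$-space. For $p\in\M^{S^1}$ put
\[
W_p=W_p(T\M)\qquad\text{and}\qquad
c(p)=\cc_1^{S^1}(T\M)(p)=\sum_{w\in W_p}w .
\]
Let $g\in S^1$ have finite order $m\geq 1$, and let $Y$ be a connected component
of its fixed set $\M^g$. Then $Y$ is a compact, $S^1$-invariant, almost complex
submanifold, and the eigenspaces of the differential of $g$ give a splitting into
equivariant complex bundles
\begin{equation}\label{split}
T\M|_Y=\bigoplus_{\lambda^m=1}E_\lambda,\qquad E_1=TY .
\end{equation}
At $p\in Y^{S^1}$, the multiset $W_p(E_\lambda)$ consists of the $w\in W_p$ with
$g^w=\lambda$.

\begin{lemma}\label{sphere}
If $p,q\in Y^{S^1}$, then $c(p)-c(q)\in m\,C_\M\Z$.
\end{lemma}

\begin{proof}
Take a path $\gamma\colon[0,\infty]\to Y$ from $p$ to $q$, and define
\[
u\colon S^2=\C\cup\{\infty\}\to\M,\qquad
u(\rho e^{\ii\varphi})=e^{\ii\varphi/m}\cdot\gamma(\rho).
\]
This map is well defined and continuous, since the $m$-th roots of unity fix
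$\gamma$ pointwise and all of $S^1$ fixes its endpoints. It is equivariant for
the action $t\cdot v=t^mv$ on $S^2$, which has weight $m$ at $0$ and $-m$ at
$\infty$. Theorem \ref{abbv}, applied to $u^*\cc_1^{S^1}(T\M)$, gives
\[
\frac{c(p)}{m}-\frac{c(q)}{m}=u^*\cc_1[S^2]\in C_\M\Z .\qedhere
\]
\end{proof}

\section{The fixed point sum and the zeros of the Hilbert polynomial}

Given an $S^1$-space $\ac$ and a real number $s$, consider the meromorphic
functions on $\C$
\[
f_s(y)=\frac{e^{-sy}}{1-e^{-y}}\qquad\text{and}\qquad
F_s(z)=\sum_{p\in\M^{S^1}}\;\prod_{w\in W_p}f_s(wz).
\]

\begin{prop}\label{entire}
If $s\,C_\M\in\Z$, then $F_s$ has no poles and $F_s(0)=P(s)$.
\end{prop}

\begin{proof}
A pole can occur only at a point $z_0$ for which $g=e^{z_0}$ is a root of unity.
Let $m$ be the order of $g$, so that $mz_0\in 2\pi\ii\,\Z$. Each fixed point lies
in exactly one component $Y$ of $\M^g$. It therefore suffices to show, for each
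$Y$, that the part of the sum $F_s$ indexed by $Y^{S^1}$ has no pole at $z_0$.

The functions
\[
Q_1(y)=\frac{y\,e^{-sy}}{1-e^{-y}}\qquad\text{and}\qquad
Q_\lambda(y)=\frac{e^{-sy}}{1-\lambda^{-1}e^{-y}}
\quad(\lambda^m=1,\ \lambda\neq 1)
\]
are holomorphic near $0$. Sorting the weights at $p\in Y^{S^1}$ according to
\eqref{split}, we get
\begin{equation}\label{shift}
\prod_{w\in W_p}f_s\big(w(z_0+z)\big)
=e^{-s\,c(p)z_0}\;
\frac{\prod_\lambda\prod_{w\in W_p(E_\lambda)}Q_\lambda(wz)}
     {\prod_{w\in W_p(TY)}wz}.
\end{equation}
The factor $e^{-s\,c(p)z_0}$ is the same for all $p\in Y^{S^1}$, because by Lemma
\ref{sphere}
\[
s\big(c(p)-c(q)\big)z_0\in(s\,C_\M)(mz_0)\,\Z\subset 2\pi\ii\,\Z .
\]
Hence the sum of \eqref{shift} over $Y^{S^1}$ is a constant multiple of the
function $G(z)$ of Lemma \ref{regular}, which has no pole at $z=0$.

For $z_0=0$ we have $m=1$ and $Y=\M$, and the constant is $1$. The same lemma
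then gives $F_s(0)=\big(\prod_iQ_1(y_i)\big)[\M]=(e^{-s\cc_1}\Td)[\M]$, where
$y_1,\ldots,y_n$ are the Chern roots of $T\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spherical}]
Let $s=h/k$. Then $F_s$ has period $2\pi\ii k$, and it is entire by Proposition
\ref{entire}. Since $0<s<1$,
\[
|f_s(y)|\leq\frac{1}{\big|e^{s\re y}-e^{(s-1)\re y}\big|}\longrightarrow 0
\qquad\text{as }\re y\to\pm\infty .
\]
The weights are nonzero, so $F_s(z)\to 0$ as $\re z\to\pm\infty$, uniformly in
the imaginary part of $z$. Together with periodicity, this shows that $F_s$ is
bounded. By Liouville's theorem it is constant, and the constant is $0$. Thus
$P(s)=F_s(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Torsion classes evaluate to zero on spheres, so $\ko$ divides $C_\M$. By
\eqref{hilbert} and Theorem \ref{spherical}, $\Hil(-h)=P(h/\ko)=0$ for
$h=1,\ldots,\ko-1$. If $\Hil\not\equiv 0$, counting these roots gives
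$\ko-1\leq\deg(\Hil)\leq n$.
\end{proof}

\subsection{The bound on the minimal Chern number}
Here we use Proposition \ref{entire} at the endpoint $s=0$.

\begin{proof}[Proof of Corollary \ref{bound}]
The function $F_0$ is entire and has period $2\pi\ii$. As $\re y\to+\infty$ we
have $f_0(y)\to 1$, and as $\re y\to-\infty$ we have $f_0(y)\to 0$. So $F_0$
tends uniformly to $N_0$ and to $N_n$ at the two ends, and Liouville's theorem
gives the well-known identity $P(0)=N_0=N_n$.

If $N_0\neq 0$, then $P$ is nonzero and has at most $n$ roots. By Theorem
\ref{spherical}, no integer $k>n+1$ divides $C_\M$. Hence $1\leq C_\M\leq n+1$.
In particular $\cc_1$ is not torsion, and $\ko$ is a positive divisor of $C_\M$.

In the Hamiltonian case, take $\J$ invariant and compatible with the symplectic
form. A minimum of the moment map is a fixed point whose weights all have the
same sign, so $N_0=N_n\neq 0$.
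\end{proof}

\section{An example and a remark on the localization formula}

Nothing in this section is needed for the proofs above.

\begin{exm}
Let $S^1$ act on $\C P^2$ by $t\cdot[v_0:v_1:v_2]=[v_0:tv_1:t^2v_2]$. The weights
at the coordinate points $p_0,p_1,p_2$ are $\{1,2\}$, $\{-1,1\}$ and
$\{-2,-1\}$. For $z_0=\pi\ii$ we have $g=-1$, whose fixed set consists of $p_1$
and the line through $p_0$ and $p_2$. By \eqref{shift}, for any real $s$ the
residue of $F_s$ at $\pi\ii$ is
\[
\tfrac14e^{-3\pi\ii s}-\tfrac14e^{3\pi\ii s}=-\tfrac{\ii}{2}\sin(3\pi s).
\]
Since $C_\M=3$, this pole disappears exactly under the hypothesis of Proposition
\ref{entire}. The resulting values $s=\frac13,\frac23$ in $(0,1)$ are the two
roots of $P(s)=\frac12(1-3s)(2-3s)$.
\end{exm}

\begin{rmk}\label{stokes}
To show how little is contained in Theorem \ref{abbv}, we recall its classical
proof (cf.\ \cite{Bo,BV}), for $\ell\geq 1$. Let $\xi$ be the vector field that
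generates the action with period $1$, and put $D=d-\iota_\xi$. In the Cartan
model with $x=1$, the class $\alpha$ is given by an invariant form
$a=a_0+a_2+\cdots+a_{2j}$, where $\deg a_i=i$, such that $Da=0$,
$a_0(p)=\alpha(p)$ and $[a_{2j}]=r(\alpha)$.

On $Y\setminus Y^{S^1}$ choose an invariant $1$-form $\theta$ with
$\theta(\xi)=1$ which, in linearising coordinates $v$ near a fixed point $p$ with
weights $w_1,\ldots,w_\ell$, equals
\[
\theta_p=\frac{1}{|v|^2}\sum_{i=1}^{\ell}\frac{|v_i|^2\,d\arg v_i}{2\pi w_i}.
\]
The form $D\theta=d\theta-1$ is invertible and $D$-closed, so
$a=D(\theta a/D\theta)$. In top degree this reads
\[
a_{2\ell}=-d\sum_{i=0}^{\ell-1}\theta\,(d\theta)^i\,a_{2\ell-2-2i}.
\]
Apply Stokes' theorem outside small balls around the fixed points. Since
$\theta_p$ is invariant under dilations, only the term $i=\ell-1$ survives as the
balls shrink, and
\[
\int_Ya_{2\ell}
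=\sum_p\alpha(p)\int_{|v|=1}\theta_p\,(d\theta_p)^{\ell-1}
=\sum_p\alpha(p)\int_{|v|\leq 1}\big(d(|v|^2\theta_p)\big)^{\ell}
=\sum_p\frac{\alpha(p)}{\prod_{w\in W_p(TY)}w}.
\]
The left hand side is $0$ if $j<\ell$ and $r(\alpha)[Y]$ if $j=\ell$.
\end{rmk}

\end{document}
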